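\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assumL}{Assumptions on $L$}
\newtheorem*{assumT}{Assumptions on $T$}
\numberwithin{equation}{section}
\newcommand{\av}[3]{\langle #1\rangle_{#2,#3}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\W}{\mathsf W}
\newcommand{\K}{\mathsf K}

\title[Weighted estimates without a Cotlar inequality]{Optimal weighted estimates for non-integral singular operators without a Cotlar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

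\begin{abstract}
The weighted theorem of Bernicot, Frey and Petermichl for a non-integral singular operator $T$ has two main hypotheses: $L^{p_0}$-$L^{q_0}$ off-diagonal estimates and a Cotlar inequality. We remove the second one. Without it, their sparse bound holds if and only if $T^*$ is of weak type $(q_0',q_0')$. With no endpoint assumption, their weighted estimate holds up to one factor, which is an unweighted weak type norm of $T^*$. For every power growth of this norm near $q_0$ we determine the optimal power of the characteristic, in the whole range $1\le p_0<2<q_0\le\infty$, $p_0<p<q_0$. The results apply to Riesz transforms on manifolds without a Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a Calder\'on--Zygmund operator on $L^p_w$ grows at most like $[w]_{A_p}^{\max\{1,1/(p-1)\}}$. Petermichl \cite{P} proved this for the Hilbert transform and Hyt\"onen \cite{H} in general. Lerner \cite{Le} and Lacey \cite{La} then derived it from a domination by sparse operators.

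Many operators built from an elliptic operator have no regular kernel, and are bounded on $L^p$ only for $p$ in an interval $(p_0,q_0)$. Their unweighted theory was developed in \cite{DM,BK,ACDH}, and their weighted theory by Auscher and Martell \cite{AM}. Bernicot, Frey and Petermichl \cite{BFP} made the weighted theory quantitative. They proved a sparse bound under two hypotheses: off-diagonal estimates for each frequency piece of the operator, and a Cotlar inequality for its low frequency part.

Later work has drawn finer consequences from this sparse bound \cite{Li,FN,NS} and has given general criteria for sparse domination \cite{LLO,BRS}. To our knowledge, the Cotlar inequality has remained a hypothesis of the theorem; see \cite{Ch} for a recent use. It is a real restriction. For Riesz transforms, for example, it is verified through a Poincar\'e inequality.

In this paper we determine what is true without it. We work with the adjoint, for which an inequality of Cotlar type turns out to be automatic.

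\subsection{The setting}

Let $(M,d)$ be a locally compact separable metric space with a Borel measure $\mu$. We write $|E|=\mu(E)$ and assume that, for some $\nu>0$,
$$0<|B(x,\lambda r)|\lesssim\lambda^\nu|B(x,r)|<\infty\qquad(x\in M,\ r>0,\ \lambda\ge1).$$
For $0<s\le\infty$ put $\av fsE=|E|^{-1/s}\|f\|_{L^s(E)}$ and $\cM_sf(x)=\sup_{B\ni x}\av fsB$, and let $\cM=\cM_1$.

\begin{assumL}
The operator $L$ is injective and maximal $\theta$-accretive on $L^2$, with $\theta<\pi/2$. There are exponents $1\le p_0<2\le q_0\le\infty$ such that, for all balls $B_1,B_2$ of radius $\sqrt t$,
\begin{equation}\label{L}
\av{e^{-tL}(f\one_{B_1})}{q_0}{B_2}\lesssim e^{-cd(B_1,B_2)^2/t}\av f{p_0}{B_1}.
\end{equation}
\end{assumL}

\begin{assumT}\leavevmode
\begin{itemize}
\item[(a)] $T$ is linear or sublinear, and bounded on $L^2$.
\item[(b)] There are $D>0$ and $N_0\ge1$ such that, for each integer $N\ge N_0$ and all balls $B_1,B_2$ of radius $\sqrt t$,
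$$\av{T(tL)^Ne^{-tL}(f\one_{B_1})}{q_0}{B_2}\lesssim\Big(1+\frac{d(B_1,B_2)}{\sqrt t}\Big)^{-\nu-D}\av f{p_0}{B_1}.$$
\end{itemize}
\end{assumT}

These are our only standing assumptions. In \cite{BFP} one has $q_0>2$ and $D=1$, and in addition:
\begin{itemize}
\item[(c)] for some $p_1\in[p_0,2)$ and all balls $B$ of radius $r$,
$$\av{Te^{-r^2L}f}{q_0}B\lesssim\inf_B\cM_{p_1}(Tf)+\inf_B\cM_{p_1}f.$$
\end{itemize}

\subsection{Results}

Let $p\in(p_0,q_0)$, $\rho=(q_0/p)'$ and $\tau=p_0/(p-p_0)$. For $w\in A_{p/p_0}\cap RH_\rho$ set
$$[w]=\sup_B\av w\rho B\av{w^{-1}}\tau B\le[w]_{A_{p/p_0}}[w]_{RH_\rho}.$$
The main theorem of \cite{BFP} states that (a), (b) and (c) imply
\begin{equation}\label{BFP}
\|T\|_{L^p_w\to L^p_w}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_\rho}\big)^\alpha,\qquad\alpha=\max\Big\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\Big\}.
\end{equation}
The last quotient is $1$ if $q_0=\infty$. For $q\in(p_0,q_0]$ we use the unweighted quantities
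$$\W_q=1+\|T^*\|_{L^{q'}\to L^{q',\infty}},\qquad\K_q=1+\|T\|_{L^q\to L^q},\qquad\eps(q)=\frac1q-\frac1{q_0},$$
where $\|F\|_{s,\infty}=\sup_\lambda\lambda|\{|F|>\lambda\}|^{1/s}$. If $T$ is sublinear, the norm of $T^*$ means the supremum of the norms of $U^*$ over all \emph{linear minorants} $U$, that is, linear operators with $|Uf|\le|Tf|$ for all $f\in L^2$. We have $\W_q\le\K_q$. For $q<\infty$, duality shows that $\W_q<\infty$ exactly when $T$ maps $L^{q,1}$ to $L^q$.

\begin{theorem}\label{main}
Let $p\in(p_0,q_0)$ and
$$\alpha_*=\frac{q_0-1}{q_0-p}\quad\text{if }p_0>1,\qquad\alpha_*=\max\Big\{\frac1{p-1},\frac{q_0-1}{q_0-p}\Big\}\quad\text{if }p_0=1.$$
There are $c,C>0$ such that, for all $w\in A_{p/p_0}\cap RH_\rho$ and all $q$ with $0\le\eps(q)\le c[w]^{-\rho}$,
$$\|T\|_{L^p_w\to L^p_w}\le C\,\W_q\,[w]^{\alpha_*}.$$
\end{theorem}

Call a family $\cS$ of sets \emph{sparse} if there are disjoint sets $E_B\subset B$, $B\in\cS$, with $|E_B|\gtrsim|B|$. The next theorem identifies $\W_q$ as the constant of sparse domination.

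\begin{theorem}\label{sparse}
Let $q\in(p_0,q_0]$, and let $A_q$ be the infimum of the constants $A$ with the following property. For all bounded $f,g$ with bounded support there is a sparse family $\cS$ of balls such that
\begin{equation}\label{sp}
\int|Tf||g|\,d\mu\le A\sum_{B\in\cS}|B|\av f{p_0}B\av g{q'}B.
\end{equation}
Then $1+A_q\simeq\W_q$.
\end{theorem}

Under (c) we have $A_{q_0}<\infty$ by \cite[Theorem 5.7]{BFP}, and hence $\W_{q_0}<\infty$. Since $\alpha_*\le\alpha$, Theorem \ref{main} with $q=q_0$ contains \eqref{BFP}. The condition $\W_{q_0}<\infty$ is strictly weaker than (c), as Remark \ref{notc} shows. Theorem \ref{main} also applies when there is no estimate at the endpoint. For $p_0=1$ and $q_0=\infty$, for instance, it gives
$$\|T\|_{L^2_w\to L^2_w}\lesssim\W_q\,[w]_{A_2}\qquad\text{whenever } C[w]_{A_2}\le q\le\infty.$$

If the decay in (b) is fast enough, the strong norm $\K_q$ gives further information.

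\begin{theorem}\label{fine}
Let $p_0<p<q_0<\infty$ and suppose that
\begin{equation}\label{decay}
D\Big(1-\frac{q_0'}{p'}\Big)>\nu\Big(\frac1{p_0}-\frac1p\Big).
\end{equation}
Let $\kappa=1/p$ if $p_0>1$, and $\kappa=1/(p-1)$ if $p_0=1$. There are $c,C>0$ such that, for $0\le\eps(q)\le c[w]^{-\rho}$,
$$\|T\|_{L^p_w\to L^p_w}\le C\,\W_q^{1-q'/p'}\,\K_q^{q'/p'}\,[w]^\kappa.$$
\end{theorem}

These bounds are attained by operators satisfying (a) and (b). We call $e$ an \emph{admissible exponent} for a class of operators if each of them satisfies $\|T\|_{L^p_w\to L^p_w}\lesssim[w]^e$.

\begin{theorem}\label{sharp}
Let $1\le p_0<2<q_0\le\infty$, $p\in(p_0,q_0)$ and $\beta\ge0$.
\begin{itemize}
\item[(i)] For the operators with $\W_q\lesssim\eps(q)^{-\beta}$ near $q_0$, the least admissible exponent is $\alpha_*+\rho\beta$.
\item[(ii)] Let $q_0<\infty$ and $\beta\le\gamma\le\beta+1/q_0'$. For the operators that also satisfy \eqref{decay} and $\K_q\lesssim\eps(q)^{-\gamma}$, the exponent $\kappa+\rho\beta+\rho(\gamma-\beta)q_0'/p'$ is admissible. It is the least one if $p_0>1$ or $\gamma=\beta$.
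\end{itemize}
\end{theorem}

\begin{rem}
The growth of unweighted norms was known to give \emph{lower} bounds for weighted exponents \cite{LPR,FN}. For linear $T$, the qualitative passage from unweighted to weighted boundedness can be obtained by the duality method of \cite{AM,AM4}. It is also known that sparse bounds imply weak type estimates \cite{CCDO,FN}. The closest result to Theorem \ref{sparse} is that of Beltran, Roos and Seeger \cite{BRS}, who relate sparse bounds for multi-scale sums on $\R^n$ to weak and restricted strong type estimates. They assume regularity of the single-scale pieces and of their adjoints, whereas (b) imposes no regularity on $Tf$.
\end{rem}

\begin{rem}
The optimality in Theorem \ref{sharp} concerns the class defined by (a) and (b), and not the smaller class of \cite{BFP}. We do not determine the least exponent in (ii) when $p_0=1$ and $\gamma>\beta$. Nor do we claim that $\W_{q_0}<\infty$, which is necessary for the sparse bound, is necessary for \eqref{BFP}.
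\end{rem}

\section{Notation and preliminary off-diagonal estimates}

\subsection{Notation}

Fix $N=N_0+2$. Put $Q_t=(tL)^Ne^{-tL}/(N-1)!$ and $P_t=\Pi(tL)e^{-tL}$, where $\Pi(z)=\sum_{k<N}z^k/k!$. With strong convergence in $L^2$,
$$P_t=\int_t^\infty Q_s\,\frac{ds}s,\qquad I-P_t=\int_0^tQ_s\,\frac{ds}s,$$
and the same holds for the adjoints. We use two standard consequences of the assumptions on $L$ (see \cite[Sections 1 and 2]{BFP}). First, \eqref{L} also holds for each $(tL)^ke^{-tL}$. Second, $L$ has a bounded holomorphic functional calculus, so that $\int_0^\infty\|tLe^{-tL}h\|_2^2\,dt/t\lesssim\|h\|_2^2$, and likewise for $L^*$.

We fix a system of dyadic cubes \cite{HK}. A cube $Q$ of generation $k$ satisfies $cB_Q\subset Q\subset B_Q$, where the ball $B_Q$ has radius $r_Q=C\delta^k$ and $\delta\le1/2$. Cubes carry their generation, and $R\subset Q$ means that $R$ is $Q$ or a descendant of $Q$. In that case $4B_R\subset4B_Q$. We write $P_Q=P_{r_Q^2}$.

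Put $S_0(B)=2B$, $S_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge1$, and
$$\{g\}_{s,B}=\sum_{j\ge0}2^{-jD}\av gs{2^jB}\lesssim\inf_B\cM_sg.$$
If $r\lesssim r(B)$, then a covering with bounded overlap gives
\begin{equation}\label{cover}
\av FsB\lesssim\sup_{y\in B}\av Fs{B(y,r)}.
\end{equation}
Suppose that a linear operator $S$ satisfies $\av{S(f\one_{B_1})}{s_2}{B_2}\lesssim(1+d(B_1,B_2)/r)^{-\nu-D}\av f{s_1}{B_1}$ for balls of radius $r$. Then, for such a ball $B$,
\begin{equation}\label{sum}
\av{Sf}{s_2}B\lesssim\sum_{j\ge0}2^{-jD}\av{f\one_{S_j(B)}}{s_1}{2^{j+1}B},\qquad\av{S^*g}{s_1'}B\lesssim\{g\}_{s_2',B}.
\end{equation}
Indeed, cover $S_j(B)$ with bounded overlap by $O(2^{j\nu})$ balls $B'$ of radius $r$. Each has measure $\gtrsim2^{-j\nu}|2^jB|$. For $f$ supported in $S_j(B)$, H\"older's inequality bounds both $\sum_{B'}\av fs{B'}$ and $\sum_{B'}\frac{|B'|}{|B|}\av fs{B'}$ by $C2^{j\nu}\av fs{2^{j+1}B}$. The first sum is the one needed for $S$, and the second for $S^*$. If the decay is Gaussian, then $2^{-jD}$ can be replaced by $e^{-c4^j}$.

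\subsection{Reduction to linear operators}

Let $T$ be sublinear and $f_0\in L^2$. The Hahn--Banach--Kantorovich theorem gives a real-linear map $R$ from $L^2$ to the real-valued functions in $L^2$, with $Rf\le|Tf|$ for all $f$ and $Rf_0=|Tf_0|$. The operator $Uf=Rf-iR(if)$ is complex-linear, and $\operatorname{Re}(zUf)=R(zf)\le|Tf|$ for $|z|=1$. So $U$ is a linear minorant with $|Uf_0|=|Tf_0|$. It inherits (a), (b) and the bounds $\W_q$, $\K_q$. \emph{In all upper estimates we may therefore assume that $T$ is linear.}

\subsection{Operator estimates}

We need some room in the exponents of the semigroup. It comes from Gehring's argument \cite{G}, which Shen \cite{S} used in a similar spirit for Riesz transforms. This lemma is only a tool, and we include its proof for completeness.

\begin{lemma}\label{gain}
Estimate \eqref{L} holds with exponents $p_*\le p_0$ and $q_*\ge q_0$, where $1\le p_*<p_0$ if $p_0>1$, and $q_*>q_0$ if $q_0<\infty$. If $p_0=1$ we take $p_*=1$.
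\end{lemma}

\begin{proof}
Let $q_0<\infty$. Let $f\in L^2$ be supported in a ball $B_0$ of radius $\sqrt t$, with $\av f{p_0}{B_0}=1$. For $k\in\{0,1\}$ put $u(s)=(sL)^ke^{-sL}f$. If $s\le t$, the $L^{p_0}$ average of $f$ on a ball of radius at least $\sqrt s$ is $O((t/s)^{\nu/2})$. So \eqref{cover} and \eqref{sum} give
\begin{equation}\label{us}
\av{u(s)}{q_0}B\lesssim(t/s)^{\nu/2}e^{-cd(B,B_0)^2/t}\qquad\text{if } s\le\min\{t,2r(B)^2\}.
\end{equation}
Define
$$F=F_k=\Big(\int_0^t|u(s)|^{q_0}(s/t)^{\nu q_0/2}\,\frac{ds}t\Big)^{1/q_0}.$$
Summing \eqref{us} over a covering of $M$ by balls of radius $\sqrt t$ gives $\int F^{q_0}\lesssim|B_0|$.

Let $B$ be any ball and $r$ its radius. By \eqref{us}, the times $s\le2r^2$ contribute $O(1)$ to $\av F{q_0}B$. For $s>2r^2$ we have $s\simeq s-r^2$ and $|u(s)|\le2|e^{-r^2L}u(s-r^2)|$. By \eqref{sum} and Minkowski's integral inequality, these times contribute at most $C\sum_je^{-c4^j}\av F{p_0}{2^jB}$. Hence
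$$\cM_{q_0}F\lesssim\cM_{p_0}F+1.$$
Let $\lambda\ge\lambda_0$, where $\lambda_0$ is a large constant. The Calder\'on--Zygmund decomposition of $F^{q_0}$ at height $\lambda^{q_0}$ is available even if $|M|<\infty$, because then $\av F{q_0}M\lesssim1$. Together with the weak type of $\cM$, it gives
$$\int_{\{F>\lambda\}}F^{q_0}\lesssim\lambda^{q_0}|\{\cM_{q_0}F>c\lambda\}|\lesssim\lambda^{q_0-p_0}\int_{\{F>c'\lambda\}}F^{p_0}.$$
Multiply by $\eta\lambda^{\eta-1}$, with $0<\eta<1$, and integrate over $(\lambda_0,R)$. We obtain
$$\int F^{q_0}\min\{F,R\}^\eta\le\lambda_0^\eta\int F^{q_0}+C\eta\int F^{q_0}\min\{F,R\}^\eta.$$
For small $\eta$ we absorb the last term and let $R\to\infty$. Thus $\int F^{q_0+\eta}\lesssim|B_0|$.

The fundamental theorem of calculus on $(t/2,t)$ gives $|e^{-tL}f|\lesssim F_0+F_1$. So $\av{e^{-tL}f}{q_0+\eta}B\lesssim(1+d(B,B_0)/\sqrt t)^\nu$ for balls $B$ of radius $\sqrt t$. By H\"older's inequality and \eqref{L}, we may take $q_*=q_0+\eta/2$. Finally, $L^*$ satisfies \eqref{L} with exponents $(q_*',p_0')$. If $p_0>1$, the same argument increases $p_0'$.
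\end{proof}

From now on $b=p_*'$. If $r(B)^2\simeq t$, then Lemma \ref{gain} and \eqref{sum} give, for each $k\ge0$,
\begin{equation}\label{G}
\av{(tL^*)^ke^{-tL^*}F}bB\lesssim\sum_{j\ge0}e^{-c4^j}\av F{q_*'}{2^jB}.
\end{equation}

\begin{lemma}\label{adj}
Let $B$ be a ball of radius $r$ and let $g\in L^2$. Then
\begin{equation}\label{on}
\av{Q_t^*T^*g}bB\lesssim(r/\sqrt t)^\nu\{g\}_{q_0',B}\qquad(0<t\le2r^2).
\end{equation}
If $g=0$ on $4B$, then
\begin{equation}\label{off}
\Big\langle\int_0^{r^2}|Q_t^*T^*g|\,\frac{dt}t\Big\rangle_{b,B}\lesssim\{g\}_{q_0',B}.
\end{equation}
\end{lemma}

\begin{proof}
First let $t=r^2$. By (b), \eqref{cover} and \eqref{sum}, we have $\av{Q_{t/2}^*T^*g}{p_0'}{2^iB}\lesssim2^{i(\nu+D)}\{g\}_{q_0',B}$. Since $Q_t^*=2^Ne^{-tL^*/2}Q_{t/2}^*$ and $q_*'\le p_0'$, estimate \eqref{G} gives \eqref{on} in this case.

For general $t$, by \eqref{cover} it remains to bound $\{g\}_{q_0',B'}$ for balls $B'$ of radius $\sqrt t$ centred in $B$. The terms with $2^j\sqrt t>r$ sum to at most $C(\sqrt t/r)^D\{g\}_{q_0',B}$. The other terms sum to at most $C(r/\sqrt t)^\nu\av g{q_0'}{2B}$, and they vanish if $g=0$ on $4B$. This proves \eqref{on}, and integration in $t$ proves \eqref{off}.
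\end{proof}

\section{Applications to Riesz transforms}

Let $M$ be a complete, connected, non-compact Riemannian manifold with doubling volume and a Gaussian upper bound for its heat kernel $h_t$. Let $L$ be the non-negative Laplacian and $Tf=|\nabla L^{-1/2}f|$. No Poincar\'e inequality is assumed.

Suppose that $\sqrt t\,\nabla e^{-tL}$ satisfies \eqref{L} with exponents $(1,q_0)$. We have
$$T(tL)^Ne^{-tL}f\lesssim\int_t^\infty(t/s)^N|\nabla(sL)^Ne^{-sL}f|\,\frac{ds}{\sqrt{s-t}}.$$
For balls $B_1,B_2$ of radius $\sqrt t$ and $f$ supported in $B_1$, the $L^{q_0}$ average on $B_2$ of the gradient is at most $Cs^{-1/2}(s/t)^{\nu/2}e^{-cd(B_1,B_2)^2/s}\av f1{B_1}$. So (b) holds for every $D$, and all our theorems apply with $p_0=1$.

\subsection{Exponents below $2$}

For $q_0=2$ the gradient hypothesis always holds \cite{CD}, and $\K_2=2$. Theorem \ref{fine} gives
$$\|\nabla L^{-1/2}\|_{L^p_w\to L^p_w}\lesssim\big([w]_{A_p}[w]_{RH_{(2/p)'}}\big)^{1/(p-1)},\qquad1<p<2.$$
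The boundedness is due to Auscher and Martell \cite{AM4}. The exponent stays bounded as $p\to2$, whereas the sparse bound alone gives $\max\{1/(p-1),1/(2-p)\}$.

\subsection{Connected sums}

Let $M=\R^n\#\R^n$ with $n\ge3$. This manifold is doubling and has Gaussian upper bounds. The scale-invariant $L^2$ Poincar\'e inequality fails, and $T$ is unbounded on $L^n$ \cite{CD,CCH}. However, $T$ is bounded on $L^{n,1}$ by a theorem of He \cite{He}, so $\W_n<\infty$.

We check the gradient hypothesis with $q_0=n$. Let $u=h_t(\cdot,y)$ and let $B$ have radius $r=\sqrt t$. On a fixed dilate of $B$ we have $|u|+t|Lu|\lesssim A:=r^{-n}e^{-cd(y,B)^2/t}$. Interior estimates give $|\nabla u|\lesssim A/r$ on $B$, unless $r\ge1$ and $B$ is within distance $r$ of the neck. In that case $|\nabla u|\lesssim A$ near the neck. On either end, let $\chi$ be a fixed smooth function that vanishes near the neck and equals $1$ near infinity. Then $|\Delta(\chi u)|\lesssim A/t+A\one_E$ for a fixed compact set $E$. Subtracting a Newton potential, we find $|\nabla u(x)|\lesssim A/r+A(1+|x|)^{1-n}$ on $B$. Hence $\av{\nabla u}nB\lesssim A/r$, as required.

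Theorem \ref{main} now gives
$$\|\nabla L^{-1/2}\|_{L^p_w\to L^p_w}\lesssim\big([w]_{A_p}[w]_{RH_{(n/p)'}}\big)^{\max\{\frac1{p-1},\frac{n-1}{n-p}\}},\qquad1<p<n.$$
Frey and Nieraeth \cite{FN} use this operator to illustrate the optimality of this exponent. Theorem \ref{sparse} provides its endpoint sparse bound without any appeal to (c).

\section{Weak type of a maximal operator associated with the adjoint}

For $F\in L^2$ define
$$\cN_sF(x)=\sup_{B\ni x}\av{P_{r(B)^2}^*F}sB,\qquad\cN=\cN_b.$$
By \eqref{G}, we have $\cN F\lesssim\cM_{q_*'}F$.

\begin{proposition}\label{weak}
Uniformly for $q\in(p_0,q_0]$ and $g\in L^2\cap L^{q'}$,
$$\|\cN T^*g\|_{q',\infty}\lesssim\W_q\|g\|_{q'}.$$
\end{proposition}

If $q_0<\infty$, then $q_*'<q_0'\le q'$. So $\cM_{q_*'}$ is uniformly bounded on $L^{q',\infty}$, and the proposition follows. If $q_0=\infty$ this argument fails, because $\cM$ is unbounded on $L^{1,\infty}$. We then need the following estimate for the low frequencies.

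\begin{lemma}\label{low}
If $q_0=\infty$ and $B=B(x,r)$, then $\|TP_{r^2}h\|_{L^\infty(4B)}\lesssim|B|^{-1/2}\|h\|_2$.
\end{lemma}

\begin{proof}
By covering, it suffices to estimate on $B$. Put $B_t=B(x,\sqrt t)$ and $R_t=tLe^{-tL/3}$. Then $Q_t$ is a constant multiple of $(tL)^{N_0}e^{-tL/3}R_t^2$. By (b) and \eqref{sum},
$$\|TP_{r^2}h\|_{L^\infty(B)}\lesssim\sum_{j\ge0}2^{-jD}J_j,\qquad J_j=\int_{r^2}^\infty\av{\one_{S_j(B_t)}R_t^2h}2{2^{j+1}B_t}\,\frac{dt}t.$$
We show that $J_j\lesssim|B|^{-1/2}\|h\|_2$ uniformly in $j$.

Let $\Sigma$ be the set of $s\ge r$ for which $B(x,2s)\setminus B(x,s)$ contains a point $y$. For such $s$ we have $B(y,s/2)\subset B(x,4s)\setminus B(x,s/2)$, so $|B(x,4s)|\ge(1+c)|B(x,s/2)|$. The volume therefore grows geometrically along the dyadic intervals that meet $\Sigma$. For $j\ge1$ this gives
$$J_j\lesssim\|h\|_2\int_\Sigma|B(x,s)|^{-1/2}\,\frac{ds}s\lesssim|B|^{-1/2}\|h\|_2.$$

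For $j=0$, let $(e_i)$ be an orthonormal basis of $L^2$ and put $\varphi_t^2=\sum_i|R_te_i|^2$. Then $|R_t^2h|\le\varphi_t\|R_th\|_2$. Since $q_0=\infty$, \eqref{sum} shows that $e^{-s^2L/6}h(y)=(h,k_y)$, with $\|k_y\|_2^2\lesssim|B(y,s)|^{-1}$ for almost every $y$. For $t\ge s^2$ we have $\varphi_t(y)=\|tL^*e^{-(t/3-s^2/6)L^*}k_y\|_2$. The quadratic estimate for $L^*$ gives
$$\int_{s^2}^\infty\varphi_t(y)^2\,\frac{dt}t\lesssim|B(y,s)|^{-1}.$$
Outside one null set this holds for all dyadic $s$, and hence for all $s$. With $s_y=\max\{r,d(x,y)/2\}$, Fubini's theorem and doubling give
$$\int_{r^2}^\infty\av{\varphi_t}2{2B_t}^2\,\frac{dt}t\lesssim\int_M\frac{d\mu(y)}{|B(x,4s_y)|^2}\lesssim\frac1{|B|}.$$
The last step uses that $v(y)=|B(x,4s_y)|$ satisfies $v\ge|B|$ and $|\{v\le\lambda\}|\le\lambda$. The Cauchy--Schwarz inequality and the quadratic estimate for $L$ now bound $J_0$.
\end{proof}

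\begin{proof}[Proof of Proposition \ref{weak} for $q_0=\infty$]
Let $F=T^*g$ and $F_t=P_t^*F$. We prove that, almost everywhere,
\begin{equation}\label{cotlar}
\cN F\lesssim\cM_{1/2}F+\W_q\cM_{q'}g.
\end{equation}
This suffices, because $\cM_{1/2}$ is uniformly bounded on $L^{q',\infty}$. Let $B\ni x$ have radius $\sqrt t$.

\smallskip\noindent\textbf{Step 1:} The exponent $1/2$. Write $g=g_1+g_2$ with $g_1=g\one_{4B}$. Then
$$F_t=F-(I-P_t^*)T^*g_2-T^*g_1+P_t^*T^*g_1.$$
We estimate the last three terms on $B$ by \eqref{off}, by Kolmogorov's inequality, and by the dual form of Lemma \ref{low}, which gives $\av{P_t^*T^*g_1}2B\lesssim\av g1{4B}$. Hence
$$\cN_{1/2}F\lesssim\cM_{1/2}F+\W_q\cM_{q'}g.$$

\noindent\textbf{Step 2:} Raising the exponent. We have
$$(I-P_t^*)F_t=\int_0^t\Big(\frac s{s+t/2}\Big)^N\Pi(tL^*)e^{-tL^*/2}Q_{s+t/2}^*F\,\frac{ds}s.$$
By \eqref{G} and \eqref{on}, the $L^b$ average of this function on $B$ is at most $C\cM g(x)$. Next, $F_t=F_{4^jt}+\int_t^{4^jt}Q_s^*F\,ds/s$, so \eqref{on} gives
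$$\av{F_t}1{2^jB}\le\cN_1F(x)+C2^{j\nu}\cM g(x).$$
We insert this in \eqref{G} to estimate $P_t^*F_t$, and obtain $\cN F\lesssim\cN_1F+\cM g$.

H\"older's inequality gives $\cN_1F\le(\cN_{1/2}F)^\eta(\cN F)^{1-\eta}$ for some $\eta\in(0,1)$. Moreover $\cN F\lesssim\cM F<\infty$ almost everywhere. By absorption, $\cN F\lesssim\cN_{1/2}F+\cM g$, and \eqref{cotlar} follows from Step 1.
\end{proof}

\section{Domination by sparse forms}

\subsection{A stopping time lemma}

The following is a variant of the principle of Lerner, Lorist and Ombrosi \cite[Theorem 3.4]{LLO}, and the proof is theirs.

\begin{lemma}\label{stop}
There is $\eta>0$ with the following property. For each cube $Q\subset Q_0$ let $F_Q$ be a measurable function on $Q$, and set
$$\Gamma_Q(x)=|F_Q(x)|+\sup_{x\in R\subset Q}\av{F_Q-F_R}bR.$$
Suppose that $|\{x\in Q:\Gamma_Q(x)>\lambda_Q\}|\le\eta|Q|$ for all $Q$. Then there is a sparse family $\cS$ of subcubes of $Q_0$ such that, for all $f$,
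$$\int_{Q_0}|fF_{Q_0}|\,d\mu\le\sum_{S\in\cS}|S|\,\lambda_S\av f{p_*}S.$$
\end{lemma}

\begin{proof}
We select $Q_0$ first. For a selected cube $S$ let $\Omega=\{x\in S:\Gamma_S>\lambda_S\}$, and select the maximal cubes $R\subset S$ with $|R\cap\Omega|>2\eta|R|$. They cover almost all of $\Omega$, and $\sum|R|\le|S|/2$. So the selected cubes form a sparse family, with $E_S=S\setminus\bigcup R$.

By maximality and doubling, $|R\cap\Omega|\le C\eta|R|<|R|$ if $\eta$ is small. Hence $\av{F_S-F_R}bR\le\lambda_S$. The function $H_S=|F_S|\one_{E_S}+\sum_R|F_S-F_R|\one_R$ therefore satisfies $\av{H_S}bS\le\lambda_S$. Almost every point lies in finitely many selected cubes, so telescoping gives $|F_{Q_0}|\le\sum_SH_S$. We conclude by H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

\noindent\textbf{Step 1:} Sufficiency. We prove the slightly stronger estimate
\begin{equation}\label{sp*}
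\int|Tf||g|\,d\mu\lesssim\W_q\sum_{B\in\cS}|B|\av f{p_*}B\av g{q'}B,
\end{equation}
uniformly in $q$. After changing the phase of $g$, the left side is at most $\int|fT^*g|$. Put $g_Q=g\one_{4B_Q}$ and $F_Q=T^*g_Q$. For $R\subset Q$,
$$F_Q-F_R=(I-P_R^*)T^*(g_Q-g_R)+P_R^*F_Q-P_R^*F_R.$$
Let $x\in R$, and take $L^b$ averages on $B_R$. The function $g_Q-g_R$ vanishes on $4B_R$, so by \eqref{off} the first term contributes at most $C\cM_{q'}g_Q(x)$. The second contributes at most $\cN F_Q(x)$. For the third, Proposition \ref{weak} gives
$$\av{P_R^*F_R}b{B_R}\le\inf_{B_R}\cN F_R\le|B_R|^{-1/q'}\|\cN F_R\|_{q',\infty}\lesssim\W_q\av g{q'}{4B_R}.$$
Thus $\Gamma_Q\lesssim|F_Q|+\cN F_Q+\W_q\cM_{q'}g_Q$. Each term on the right has $L^{q',\infty}$ norm at most $C\W_q\|g_Q\|_{q'}$. So Lemma \ref{stop} applies with $\lambda_Q=C\W_q\av g{q'}{4B_Q}$.

Choose a generation so coarse that $g=g_{Q_0}$ for each of its cubes $Q_0$ meeting the support of $f$. Summing over these cubes gives \eqref{sp*}, with the balls $4B_S$.

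\smallskip\noindent\textbf{Step 2:} Necessity (compare \cite{CCDO,FN}). Assume \eqref{sp}. Let $U$ be a linear minorant of $T$, and let $g$ be bounded with bounded support. Let $E\subset\{|U^*g|>\lambda\}$ be a bounded set of positive measure. If $\Lambda=C|E|^{-1/q'}\|g\|_{q'}$ with $C$ large, then $E'=E\cap\{\cM_{q'}g\le\Lambda\}$ has measure at least $|E|/2$.

Apply \eqref{sp} to $f=\one_{E'}U^*g/|U^*g|$. Only balls meeting $E'$ contribute, and they satisfy $\av g{q'}B\le\Lambda$. By sparseness and H\"older's inequality with an exponent $s\in(p_0,q)$,
$$\lambda|E|\lesssim A\int\cM_{p_0}f\cdot\min\{\cM_{q'}g,\Lambda\}\,d\mu\lesssim A|E|^{1/s}\cdot\Lambda|E|^{1/s'}.$$
Here we used the weak type of $\cM_{q'}$ and $s'>q'$. So $\lambda|E|^{1/q'}\lesssim A\|g\|_{q'}$, and $\W_q\lesssim1+A$. \qed

\section{Weighted boundedness}

Write $a=q'$, $\rho_q=(q/p)'$, $\omega=w^{\rho_q}$ and $\sigma=w^{1-p'}$. We take $c$ so small that $q$ stays above a fixed exponent larger than $p$. Note that
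$$\frac1{\rho_q}=\frac1\rho-p\,\eps(q),\qquad\frac1a-\frac1{p'}=\frac1{p\rho_q},\qquad\frac1{p\tau}=\frac1{p_0}-\frac1p.$$
By duality and density, it suffices to estimate $(f,T^*g)$ for bounded $f,g$ with bounded support and $\|f\|_{L^p_w}=\|g\|_{L^{p'}_\sigma}=1$. The function $G=g\omega^{-1/a}$ then has norm $1$ in $L^{p'}_\omega$.

We use the sharp reverse H\"older inequality of \cite[Theorem 1.1]{HPR} in this form: if $v\in A_s$, then $\av v{1+\eta}B\lesssim\av v1{2B}$ for $0\le\eta\le c/[v]_{A_s}$. The weight $v=w^\rho$ has $A_{1+\rho/\tau}$ characteristic $[w]^\rho$. So for $0\le\eps(q)\le c[w]^{-\rho}$ with $c$ small, and for all balls or cubes $B$,
\begin{equation}\label{RH}
\av w{\rho_q}B\av{w^{-1}}\tau B\lesssim[w],\qquad[w]^{\rho_q}\simeq[w]^\rho.
\end{equation}

\begin{lemma}\label{xy}
Let $\cS$ be a sparse family of cubes from one dyadic system. Put
$$x_S=|S|^{1/p}\av f{p_*}S\av{w^{-1}}\tau S^{-1/p},\qquad y_S=|S|^{1/p'}\av gaS\av w{\rho_q}S^{-1/p}.$$
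Let $X_S=\omega(S)/\omega(E_S)$. Let $Y_S=1$ if $p_0>1$, and $Y_S=\sigma(S)/\sigma(E_S)$ if $p_0=1$. Then
$$\sum_Sx_S^p/Y_S\lesssim1,\qquad\sum_Sy_S^{p'}/X_S\lesssim1,\qquad X_S^{1/\rho_q}Y_S^{1/\tau}\lesssim[w].$$
\end{lemma}

\begin{proof}
We have $y_S^{p'}/X_S=\omega(E_S)\big(\omega(S)^{-1}\int_S|G|^a\omega\big)^{p'/a}$. The dyadic maximal operator of the measure $\omega\,d\mu$ is bounded on $L^{p'/a}_\omega$, independently of $\omega$. This bounds the second sum.

If $p_0=1$, then $\sigma=w^{-\tau}$ and $x_S^p/Y_S=\sigma(E_S)\big(\sigma(S)^{-1}\int_S|f|\big)^p$. The same argument bounds the first sum. If $p_0>1$, define $s<p$ by $1/s=1/p+1/p_*-1/p_0$. H\"older's inequality gives $x_S\le|S|^{1/p}\av{fw^{1/p}}sS$, and we use the boundedness of $\cM_s$ on $L^p$.

Finally, H\"older's inequality gives $\av w{\rho_q}{E_S}\av{w^{-1}}\tau{E_S}\ge1$. Comparing this with \eqref{RH} proves the last estimate.
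\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue as in \cite[Proposition 6.4]{BFP}. By \cite{HK}, each ball lies in a cube of comparable size from one of finitely many dyadic systems. So it suffices to estimate the right side of \eqref{sp*} for a family as in Lemma \ref{xy}. By \eqref{RH} and H\"older's inequality, it is at most
$$C\,\W_q[w]^{1/p}\sum_Sx_Sy_S\lesssim\W_q[w]^{1/p}\sup_SX_S^{1/p'}Y_S^{1/p}.$$
Since $X_S,Y_S\ge1$, the supremum is at most $C[w]^{\rho/p'}$ if $p_0>1$, and at most $C[w]^{\max\{\rho/p',\tau/p\}}$ if $p_0=1$. It remains to note that $\frac1p+\frac\rho{p'}=\frac{q_0-1}{q_0-p}$, and that $\frac1p+\frac\tau p=\frac1{p-1}$ when $p_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
This time we localise in frequency only. Let $F=T^*g$ and $F_Q=(I-P_Q^*)F$, and set $\lambda_Q(g)=\eta^{-1}\av{\Gamma_Q}1Q$. This quantity is sublinear in $g$, and Lemma \ref{stop} applies by Chebyshev's inequality. Since $P_t^*F\to0$ in $L^2$ as $t\to\infty$, it suffices to estimate $\sum_{S\in\cS}|S|\lambda_S(g)\av f{p_*}S$ for an arbitrary sparse family $\cS$, which we now fix.

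\smallskip\noindent\textbf{Step 1:} Two bounds for $\lambda_Q$. We claim that, for all bounded $h$ with bounded support,
\begin{equation}\label{two}
\lambda_Q(h)\lesssim\W_q\{h\}_{a,B_Q},\qquad\sum_{S\in\cS}|S|\lambda_S(h)^a\lesssim\K_q^a\|h\|_a^a.
\end{equation}
For $H=T^*h$, the corresponding function $\Gamma_Q$ is at most $C\big(|H|+\cN H+\cM_b(\one_QP_Q^*H)\big)$. By Kolmogorov's inequality, the mean of the last term on $Q$ is at most $C\av{P_Q^*H}bQ\lesssim\inf_Q\cN H$. Hence
\begin{equation}\label{lam}
\lambda_Q(h)\lesssim\av{\cM_{q_*'}T^*h}1Q.
\end{equation}
By sparseness, the sum in \eqref{two} is at most $C\|\cM\cM_{q_*'}T^*h\|_a^a$. This proves the second bound, because $a\ge q_0'>q_*'$.

For the first bound, \eqref{lam} and Kolmogorov's inequality give $\lambda_Q(h\one_{4B_Q})\lesssim\W_q\av ha{4B_Q}$. If $h=0$ on $4B_Q$, then $\Gamma_Q\lesssim\cM_b\big(\one_Q\int_0^{r_Q^2}|Q_t^*T^*h|\,dt/t\big)$. So \eqref{off} gives $\lambda_Q(h)\lesssim\{h\}_{a,B_Q}$ in that case. This proves \eqref{two}.

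\smallskip\noindent\textbf{Step 2:} Interpolation. Put $\vartheta=a/p'$ and $m_S=\{\omega^{1/a}\}_{a,B_S}$. Since $(1-\vartheta)/a=1/(p\rho_q)$, estimate \eqref{RH} and doubling give
\begin{align*}
m_S^{1-\vartheta}&\le\sum_j2^{-jD(1-\vartheta)}\av w{\rho_q}{2^jB_S}^{1/p}\\
&\lesssim[w]^{1/p}\av{w^{-1}}\tau S^{-1/p}\sum_j2^{-jD(1-\vartheta)+j\nu/(p\tau)}.
\end{align*}
By \eqref{decay}, the last series is uniformly bounded if $c$ is small.

Consider the sublinear map $G\mapsto\big(\lambda_S(G\omega^{1/a})/m_S\big)_{S\in\cS}$, and give $S$ the mass $m_S^a|S|$. By \eqref{two}, this map has norm $O(\W_q)$ from $L^\infty$ to $\ell^\infty$, and norm $O(\K_q)$ from $L^a_\omega$ to $\ell^a$. Marcinkiewicz interpolation, which uses only truncations of $G$, gives
$$\Big(\sum_S|S|\big(\lambda_S(g)m_S^{\vartheta-1}\big)^{p'}\Big)^{1/p'}\lesssim\W_q^{1-\vartheta}\K_q^\vartheta.$$
By H\"older's inequality and the bound for $m_S$,
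$$\sum_S|S|\lambda_S(g)\av f{p_*}S\lesssim\W_q^{1-\vartheta}\K_q^\vartheta[w]^{1/p}\Big(\sum_Sx_S^p\Big)^{1/p}.$$
By Lemma \ref{xy}, the last factor is $O(1)$ if $p_0>1$, and $O([w]^{\tau/p})$ if $p_0=1$.
\end{proof}

\section{Sharpness of the exponents}

We prove Theorem \ref{sharp}. Its exponents are admissible by Theorems \ref{main} and \ref{fine} with $\eps(q)=c[w]^{-\rho}$. Replacing $q'/p'$ by $q_0'/p'$ costs only a bounded factor $\eps(q)^{-C\eps(q)}$. For the lower bounds we take $M=\R$ and $L=-d^2/dx^2$.

\subsection{Model operators}

Fix a real $\phi\in C_c^\infty(0,1)$ that vanishes on $[\frac13,\frac23]$, with $|\phi|\le1$, $\int\phi=0$ and $\int\phi^2\ge\frac12$. For a triadic interval $I$ let $\phi_I$ be its affine copy on $I$, of the same height. We use the standard Littlewood--Paley inequality
\begin{equation}\label{LP}
\Big\|\sum_Ic_I\phi_I\Big\|_s\lesssim\Big\|\Big(\sum_I|c_I|^2\one_I\Big)^{1/2}\Big\|_s,\qquad1<s<\infty.
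\end{equation}

Let $n\ge4$ be an integer and $m=\lceil n^{2\beta}\rceil$. Let $n'\ge1$ be an integer bounded by a fixed power of $n$. Let $A\subset[0,1)$ be the union of the middle thirds of some triadic intervals of a common length $3\ell\le3^{1-m}$, and put $\pi=|A|$. Set $E_0=[0,1)$. Given $E_k$, a union of triadic intervals of length $\ell^k$, we obtain $E_{k+1}$ by replacing each of them by its affine copy of $A$.

For an interval $J$ and $l\ge k$,
\begin{equation}\label{dens}
|J\cap E_l|\le3\pi^{l-k-2}|J|\qquad\text{if }J\not\subset E_{k+1}.
\end{equation}
This is trivial unless $l>k+2$ and $J$ meets $E_{k+2}$. In that case $|J|\ge\ell^{k+2}$, and we cover $J$ by triadic intervals of length $\ell^{k+2}$.

Let $\cI_k$ consist of the triadic intervals $I\subset E_k$ with $3^{1-m}\ell^k\le|I|\le\ell^k$. They form $m$ generations and satisfy $|I\cap E_{k+1}|\le|I|/3$. Choose signs $s_I=\pm1$ and functions $\Psi_k\ge0$ with
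\begin{equation}\label{Psi}
\av{\Psi_k}{q_0}I\le1,\qquad|I\cap\{\Psi_k\ne0\}|\le3^{-n}|I|\qquad(I\in\cI_k,\ 0\le k<n').
\end{equation}
Define
$$T_nf=\sum_{k<n'}\sum_{I\in\cI_k}\frac{s_I}{|I|}(f,\phi_I)\,\Psi_k\one_I,\qquad\text{so that}\quad T_n^*g=\sum_Ic_I\phi_I,\quad c_I=\frac{s_I}{|I|}\int_Ig\Psi_k.$$
Let $T$ be the sum of the operators $T_n$, each translated to $[n,n+1)$.

\begin{lemma}\label{model}
The operator $T$ satisfies (a), and (b) for every $D$, and $\W_q\lesssim\eps(q)^{-\beta}$ near $q_0$. Moreover, let $\Theta=\sqrt m\,3^{-n\eps(q)}$. For $q$ in a bounded subset of $[2,q_0]$,
\begin{equation}\label{strong}
\|T_n^*g\|_{q'}^{q'}\lesssim\Theta^{q'}\sum_{k<n'}\|g\one_{\{\Psi_k\ne0\}}\|_{q'}^{q'}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Psi}, $\av{\Psi_k}qI\le3^{-n\eps(q)}$, and so $\sqrt m\,|c_I|\le\Theta\av{g\one_{\{\Psi_k\ne0\}}}{q'}I$. Let $u_k=\sum|c_I|\one_I$, the sum being over the shortest intervals of $\cI_k$. Then $\sum_{I\in\cI_k}|c_I|^2\one_I\le m(\cM u_k)^2$. Since $q'\le2$, \eqref{LP} gives \eqref{strong}. The case $q=2$ gives (a), because $\eps(2)>0$.

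For the weak type, let $\Omega$ be the union of the triadic intervals with $\Theta\av g{q'}I>\lambda$. Then $|\Omega|\le(\Theta\|g\|_{q'}/\lambda)^{q'}$. Outside $\Omega$ only the intervals $I\not\subset\Omega$ contribute to $T_n^*g$. The sets $I\setminus E_{k+1}$, for $I\in\cI_k$ and $k<n'$, overlap at most $m$ times. For $q$ near $q_0$ the exponent $q'$ stays below $2$, so
$$\int_{\Omega^c}|T_n^*g|^2\lesssim\sum_{I\not\subset\Omega}|c_I|^2|I|\lesssim\int\min\{\Theta\cM_{q'}g,\lambda\}^2\lesssim\lambda^{2-q'}\Theta^{q'}\|g\|_{q'}^{q'}.$$
Hence $\W_q\lesssim1+\sup_n\Theta\lesssim\eps(q)^{-\beta}$.

For (b), let $r=\sqrt t$, $d=d(B_1,B_2)$ and $R_t=(tL)^Ne^{-tL}$. Let $f$ be supported in $B_1$, with $\av f1{B_1}=1$. Consider the intervals $I$ of one length $h$ that meet $B_2$. The cancellation and the smoothness of $\phi$ give
$$|R_t\phi_I(y)|\lesssim\min\{(h/r)^2,(r/h)^{2N}\}\,e^{-cd(y,I)^2/t}.$$
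If $h\le r$, these intervals contribute at most $C(h/r)e^{-cd^2/t}$ to $\av{TR_tf}{q_0}{B_2}$. If $h>r$, there are at most three of them, and $\av{\Psi_k\one_I}{q_0}{B_2}\le h/r$. They contribute at most
$$C(r/h)^{2N}(1+d/h)^{-1-D}\le C(r/h)^{2N-1-D}(1+d/r)^{-1-D}.$$
For $2N>1+D$ we can sum over $h$, and (b) follows.
\end{proof}

In both constructions below we find a weight with $[w]\lesssim n^{1/\rho}$. A lower bound $\|T_n^*\|_{L^{p'}_\sigma\to L^{p'}_\sigma}\gtrsim n^{e/\rho}$, where $\sigma=w^{1-p'}$, then excludes every exponent smaller than $e$.

\subsection{The first construction}

Let $n'\le n$ and $\ell=3^{-m}$, and let $A$ use all the triadic intervals of length $3\ell$ in $[0,1)$. Then $|I\cap E_l|=3^{k-l}|I|$ for $I\in\cI_k$ and $l\ge k$. Let $h=3^k$ on $E_k\setminus E_{k+1}$ for $k<3n$, let $h=3^{3n}$ on $E_{3n}$, and let $h=1$ off $E_0$. By \eqref{dens}, $[h]_{A_1}\lesssim n$. So $w=h^{1/\rho}$ satisfies $[w]\lesssim n^{1/\rho}$, and $\sigma=h^{1-p'/q_0'}$.

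Put $Z=E_{2n}\setminus E_{3n}$. For $k<n$ the mean of $h\one_Z$ on each $I\in\cI_k$ is $\frac23n3^k$. Therefore $\Psi_k=(h/(n3^k))^{1/q_0}\one_Z$ satisfies \eqref{Psi}. For $g=h^{1/q_0'}\one_Z$ we have
$$\|g\|_{L^{p'}_\sigma}^{p'}=\tfrac23n,\qquad|c_I|=\tfrac23(n3^k)^{1/q_0'}\quad(I\in\cI_k).$$
The function $\Phi_k=\sum_{I\in\cI_k}\phi_I^2$ is at most $m$, and its mean on $E_k$ is at least $m/2$. Since $|E_{k+1}|=|E_k|/3$, it follows that $\int_{E_k\setminus E_{k+1}}\Phi_k^{p'/2}\gtrsim m^{p'/2}3^{-k}$. By Khintchine's inequality, some choice of signs gives
$$\|T_n^*g\|_{L^{p'}_\sigma}^{p'}\gtrsim\sum_{k<n'}(n3^k)^{p'/q_0'}\,3^{k(1-p'/q_0')}\,m^{p'/2}\,3^{-k}=n'\,n^{p'/q_0'}m^{p'/2}.$$
Thus the norm of $T_n^*$ on $L^{p'}_\sigma$ is at least $c\,n^{\beta+1/(p\rho)}(n')^{1/p'}$.

The choice $n'=n$ gives $e=\frac{q_0-1}{q_0-p}+\rho\beta$, which proves (i) for $p_0>1$. For (ii) take $n'=\lceil n^{(\gamma-\beta)q_0'}\rceil$. Then \eqref{strong} gives $\K_q\lesssim1+\sup_nn^\gamma3^{-n\eps(q)}\lesssim\eps(q)^{-\gamma}$, and we obtain $e=\frac1p+\rho\beta+\rho(\gamma-\beta)q_0'/p'$. This proves (ii) for $p_0>1$.

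\begin{rem}\label{notc}
For $\beta=0$ and $n'=n$ this operator has $\W_{q_0}<\infty$, but it fails (c). Here each $E_k$ is an interval. Take $B=E_n$, with radius $r$, and $f=\sum_{k<n/2}s_{E_k}\phi_{E_k}$. Then $|f|\le1$, $T_nf=\|\phi\|_2^2\sum_{k<n/2}\Psi_k$ and $\|f-e^{-r^2L}f\|_\infty\lesssim3^{-n}$. For large $n$ the left side of (c) is therefore comparable to $\Lambda=\sum_{k<n/2}3^{(n-k)/q_0}\ge n/2$. Evaluating near an endpoint of $B$ shows that the right side is $O(1+3^{-n\eps(2)}\Lambda)$.
\end{rem}

\subsection{The second construction}

Let $p_0=1$ and $n'=\lceil n^{1/(\rho(p-1))}\rceil$. We have $\sum_{I\in\cI_0}\phi_I^2\ge m/4$ on a set of measure at least $1/3$. By the Paley--Zygmund inequality, there are signs for which $\Phi=\sum_{I\in\cI_0}s_I\phi_I$ is at least $\sqrt m/4$ on a set of measure $\gtrsim1$. Since $\Phi$ is continuous, for small $\ell$ we can choose $A$ with $\pi\gtrsim1$ and $\Phi\ge\sqrt m/8$ on $A$. We repeat this pattern of signs in each of the intervals of length $\ell^k$ that form $E_k$.

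On $[-\frac12,\frac12]$ let $v(x)=\max\{1,n^{-1}|x|^{-1+1/n}\}$. Then $[v]_{A_1}\lesssim n$, $\int v\le3$, $\int_{|x|<3^{-n}}v\ge\frac23$, and $v=1$ for $|x|\ge\frac14$.

For $k<n'$, the \emph{spikes} of level $k$ are the left thirds of the triadic intervals of length $3\ell^{k+1}$ in $E_k$. They lie in $E_k\setminus E_{k+1}$. Let $V$ be the affine copy of $v$ on each spike, and $V=1$ elsewhere. Let $Z_k$ be the union of the copies of $\{|x|<3^{-n}\}$ in the spikes of level $k$. Then $\Psi_k=V^{1/q_0}\one_{Z_k}$ satisfies \eqref{Psi}. The sets $Z_k$ are disjoint, so for $q_0<\infty$ estimate \eqref{strong} gives $\K_q\lesssim\eps(q)^{-\beta}$.

Define $w=\pi^{k(p-1)}V^{1/\rho}$ on $E_k\setminus E_{k+1}$ for $k<2n'$. Let $w=\pi^{2n'(p-1)}$ on $E_{2n'}$, and $w=1$ off $E_0$. We check that $[w]\lesssim n^{1/\rho}$.

For intervals inside a spike this follows from $[v]_{A_1}\lesssim n$, and on $E_{2n'}$ the weight is constant. Let $J$ be any other interval. If $J$ meets a spike, it reaches an endpoint of that spike, so $\av V1J\lesssim1$. Let $k\ge0$ be the least integer with $J\not\subset E_{k+1}$. Then $\av w\rho J\lesssim\pi^{k(p-1)}$, and \eqref{dens} gives $\av\sigma1J\lesssim n'\pi^{-k}$. Hence
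$$\av w\rho J\av{w^{-1}}\tau J=\av w\rho J\av\sigma1J^{p-1}\lesssim(n')^{p-1}\lesssim n^{1/\rho}.$$

Finally, take $g=\sum_{k<n'}V^{1/q_0'}\one_{Z_k}$. Then $\|g\|_{L^{p'}_\sigma}^{p'}=\sum_{k<n'}\pi^{-k}\int_{Z_k}V\lesssim n'$. All the numbers $s_Ic_I$ are equal to one constant, which is at least $2/9$. By the choice of $A$, each of the $n'$ levels contributes at least $c\sqrt m$ to $T_n^*g$ on $E_{n'}$. Since $\sigma(E_{n'})\gtrsim n'$, we obtain
$$\|T_n^*\|_{L^{p'}_\sigma\to L^{p'}_\sigma}\gtrsim n'\sqrt m\ge n^{\beta+1/(\rho(p-1))}.$$
So $e=\frac1{p-1}+\rho\beta$. Together with the first construction, this proves (i) for $p_0=1$. It also proves (ii) for $p_0=1$ and $\gamma=\beta$. \qed

\end{document}
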